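\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[vcentermath]{youngtab}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sign}{\operatorname{sign}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}

\title{Odd symmetric functions from row bumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the odd RSK correspondence and of the structure theorem of Ellis and Khovanov for odd symmetric functions. Row insertion can be carried out inside the final Young diagram so that every bump is one transposition, and this yields the sign rule for RSK. The sign rule diagonalizes the defining bilinear form on the free algebra. The bases, the defining relations, the Hopf superalgebra structure and the signed orthonormality of the odd Schur functions then follow over any commutative ring.
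\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Odd symmetric functions and tableau signs}

The inner product of two complete symmetric functions counts matrices of natural numbers with prescribed row and column sums. The Robinson--Schensted--Knuth (RSK) correspondence turns these matrices into pairs of tableaux, and so proves that the Schur functions are orthonormal; see \cite[Chapter 7]{Stanley}. Thibon and Ung \cite{TU} studied a $q$-deformation of this inner product on a free algebra. Ellis and Khovanov \cite{EK} set $q=-1$ and divided by the radical. The quotient $\Lambda$ is the algebra of odd symmetric functions. It is closely tied to the odd nilHecke algebra \cite{EKL}, and it enters the work of Brundan and Kleshchev on spin symmetric groups \cite{BK}.

Ellis and Khovanov showed that $\Lambda$ is a Hopf superalgebra with quadratic defining relations and with bases indexed by partitions, and that it has an orthogonal basis of odd Schur functions with norms $\pm1$. Their argument begins with the odd elementary functions, whose coproducts and inner products are found by a simultaneous induction. A calculus of diagrams with platforms of two colors and a second simultaneous induction give the relations. Linear independence comes from comparison with ordinary symmetric functions modulo $2$. Later treatments build on these results: Li \cite{Li} quotes the presentation, and Brundan and Kleshchev \cite{BK} quote the orthogonality. Realizations of $\Lambda$ by skew polynomials are developed in \cite{EKL,BK}.

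The orthogonality rests on a rule for the behavior of signs under RSK, found for permutations by Reifegerste \cite{Reif} and Sj\"ostrand \cite{Sj}. Reifegerste starts from involutions and studies the effect of a Knuth transformation on the recording tableau. Sj\"ostrand computes the change of each sign during one insertion, in terms of the row lengths and the columns of the bumping route; see also \cite{Sj2} for skew shapes. The proof for matrices in \cite[Section 4.2]{EK} counts the Knuth transformations in one insertion. In these last proofs, the row lengths cancel when the separate sign changes are multiplied together.

\subsection{Outline of this paper}

We reprove both results, stated below as Theorems \ref{thm-rsk} and \ref{thm-structure}, by means of two observations.

The first concerns the sign rule. Suppose that each letter waits in the box which its insertion is going to create. That box can then hold the traveling letter throughout the insertion, and a bump becomes an exchange of two entries. The sign in the rule is therefore the parity of the number of bumps. We compare the two tableaux with each other directly, so no sign changes have to be computed and cancelled. This is done in Section \ref{sec-rsk}, which uses only the statement of Theorem \ref{thm-rsk} and its notation from Section \ref{sec-hopf}.

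The second is that the sign rule should be applied to the free algebra, before anything is known about its quotient. It factors the Gram matrix through a rectangular matrix of odd Kostka numbers, and this gives the radical, the basis theorem and the orthogonality at once (Subsection \ref{subsec-bases}). The relations become identities between tableaux with two rows (Subsection \ref{subsec-relations}), and the properties of the elementary functions come from the antipode (Subsection \ref{subsec-antipode}). The simultaneous inductions, the two-color calculus, the reduction modulo $2$ and the plactic monoid are not needed. We rely on the classical, unsigned RSK correspondence and on standard facts about antipodes, each stated where it is used. The power sums and the further symmetries of $\Lambda$ studied in \cite{EK} are not revisited.

Several ingredients are familiar. The number of bumps is a known statistic \cite{DM}, and its parity appears in the form we use in \cite{Sj2}. Distinguishing equal letters by their positions goes back to Schensted \cite{Sch}. The square part of the Gram factorization, indexed by partitions, is used in \cite{EK} after the basis theorem has been proved. Formula \eqref{eqn-two-row} is a case of the odd Pieri rule \cite{Ellis}. We have not seen the two observations above elsewhere.

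\section{The Hopf superalgebra $\Lambda$}\label{sec-hopf}

\subsection{The bilinear form and the odd Kostka numbers}

Let $\Bbbk$ be a commutative ring and let $\Lambda'=\Bbbk\langle h_1,h_2,\ldots\rangle$, with $\deg h_n=n$ and $h_0=1$. For a composition $\alpha=(\alpha_1,\ldots,\alpha_r)$ write $h_\alpha=h_{\alpha_1}\cdots h_{\alpha_r}$. We allow zero parts; deleting them affects none of the quantities below. Tensors are multiplied by the rule
\[
(x\otimes y)(x'\otimes y')=(-1)^{\deg y\deg x'}xx'\otimes yy'.
\]
The coproduct $\Delta(h_n)=\sum_{a+b=n}h_a\otimes h_b$ makes $\Lambda'$ a graded super bialgebra, whose counit is the projection to degree $0$.

In the bilinear form of \cite{EK}, distinct degrees are orthogonal. For compositions $\alpha,\beta$ of $n$, the product $(h_\beta,h_\alpha)$ is the sum of the signs of the shortest representatives of the double cosets in $S_\beta\backslash S_n/S_\alpha$. Draw a permutation as $n$ strands. Its double coset is recorded by the $\N$-matrix $A$ in which $A_{ij}$ counts the strands joining block $i$ of $\beta$ to block $j$ of $\alpha$. Strands of types $(i,j)$ and $(i',j')$ with $i<i'$ and $j>j'$ have to cross, and in the shortest representative no others do. Hence
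\begin{equation}\label{eqn-form}
(h_\beta,h_\alpha)=\sum_{\substack{\row(A)=\beta\\ \col(A)=\alpha}}\sign(A),
\qquad
\sign(A)=\prod_{i<i',\ j>j'}(-1)^{A_{ij}A_{i'j'}},
\end{equation}
where $\row(A)$ and $\col(A)$ are the sequences of row and column sums. Transposing $A$ shows that the form is symmetric. Let $\I$ be its radical, a graded submodule of $\Lambda'$, and put $\Lambda=\Lambda'/\I$.

The \textit{sign} of a word $w$ is $-1$ raised to the number of pairs $k<l$ with $w_k>w_l$. The \textit{row word} of a filling of a Young diagram lists its rows from bottom to top, each from left to right. All tableaux are semistandard, and $\sign(T)$ is the sign of the row word of $T$. Let $T_\lambda$ be the only tableau of shape and content $\lambda$. For a partition $\lambda$ and a composition $\alpha$ of $n$, the \textit{odd Kostka number} is
\[
K_{\lambda\alpha}=\sign(T_\lambda)\sum_T\sign(T),
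\]
the sum being over tableaux of shape $\lambda$ and content $\alpha$. Entries at most $i$ lie in the first $i$ rows of a tableau. So for a partition $\mu$ we have $K_{\lambda\mu}=0$ unless $\lambda$ dominates $\mu$, and $K_{\lambda\lambda}=1$. The square matrix $(K_{\lambda\mu})$ is thus unitriangular, and the \textit{odd Schur functions} $s_\lambda\in\Lambda$ are well defined by
\begin{equation}\label{eqn-schur}
h_\mu=\sum_{\lambda\vdash n}K_{\lambda\mu}s_\lambda\qquad(\mu\vdash n).
\end{equation}
Finally, set
\[
d(\lambda)=\sum_i(i-1)\lambda_i=\sum_j\binom{\lambda_j^T}{2},
\qquad
\epsilon_\lambda=(-1)^{d(\lambda)}=(-1)^{\lambda_2+\lambda_4+\cdots}.
\]

The following is Theorem 3.7 of \cite{EK}, stated here for all compositions. We recall the RSK map and prove the theorem in Section \ref{sec-rsk}.

\begin{thm}[Odd RSK correspondence \cite{Reif,Sj,EK}]\label{thm-rsk}
Let $\alpha,\beta$ be compositions of $n$. RSK is a bijection from the $\N$-matrices $A$ with $\col(A)=\alpha$ and $\row(A)=\beta$ to the pairs $(P,Q)$ of tableaux of equal shape with contents $\alpha$ and $\beta$. If $A$ corresponds to a pair $(P,Q)$ of shape $\lambda$, then
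\begin{equation}\label{eqn-sign}
\sign(A)=\epsilon_\lambda\sign(P)\sign(Q).
\end{equation}
Consequently,
\begin{equation}\label{eqn-gram}
(h_\beta,h_\alpha)=\sum_{\lambda\vdash n}\epsilon_\lambda K_{\lambda\beta}K_{\lambda\alpha}.
\end{equation}
\end{thm}

The rest of this section deduces the structure of $\Lambda$ from \eqref{eqn-gram}.

\begin{thm}[\cite{EK}]\label{thm-structure}
Over any commutative ring $\Bbbk$, the following hold.
\begin{enumerate}
\item Both $\{h_\lambda\}_{\lambda\vdash n}$ and $\{s_\lambda\}_{\lambda\vdash n}$ are bases of $\Lambda_n$, and $(s_\lambda,s_\mu)=\epsilon_\lambda\delta_{\lambda\mu}$. Equation \eqref{eqn-schur} remains true when $\mu$ is any composition.
\item $\Lambda$ is a quotient bialgebra of $\Lambda'$, and it is a $\Z$-graded Hopf superalgebra.
\item As an algebra, $\Lambda$ is presented by $h_1,h_2,\ldots$ and the relations, for $a,b\geq1$,
\begin{align}
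h_ah_b&=h_bh_a&&\text{if $a+b$ is even},\label{eqn-even}\\
h_ah_b+(-1)^ah_bh_a&=(-1)^ah_{a+1}h_{b-1}+h_{b-1}h_{a+1}&&\text{if $a+b$ is odd}.\label{eqn-odd}
\end{align}
\item Define the \textit{odd elementary functions} by $e_0=1$ and
\begin{equation}\label{eqn-e}
\sum_{k=0}^n(-1)^{\binom{k+1}{2}}e_kh_{n-k}=0\qquad(n\geq1).
\end{equation}
Then $h_n\mapsto e_n$ extends to a bialgebra automorphism of $\Lambda$. In particular, the products $e_\lambda=e_{\lambda_1}e_{\lambda_2}\cdots$ form a basis, and the $e_n$ have the same defining relations and coproducts as the $h_n$. For a composition $\alpha$ of $n$ with reverse $\alpha^{\mathrm{rev}}$, the antipode satisfies
\begin{equation}\label{eqn-S}
S(h_\alpha)=(-1)^{\binom{n+1}{2}}e_{\alpha^{\mathrm{rev}}}.
\end{equation}
\end{enumerate}
\end{thm}

\subsection{Odd complete and Schur functions}\label{subsec-bases}

\begin{proof}[Proof of Theorem \ref{thm-structure}(1)]
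Let $V$ be the free $\Bbbk$-module on symbols $[\lambda]$ for $\lambda\vdash n$, with the nondegenerate form $([\lambda],[\mu])=\epsilon_\lambda\delta_{\lambda\mu}$. Define a linear map
\[
\kappa:\Lambda'_n\to V,\qquad \kappa(h_\alpha)=\sum_\lambda K_{\lambda\alpha}[\lambda].
\]
By \eqref{eqn-gram}, $\kappa$ preserves the forms. By unitriangularity, the $\kappa(h_\mu)$ with $\mu\vdash n$ are a basis of $V$, so $\kappa$ is onto. Therefore $x\in\Lambda'_n$ lies in $\I$ if and only if $\kappa(x)$ is orthogonal to $V$, that is, if and only if $\kappa(x)=0$. So $\kappa$ induces an isometry $\Lambda_n\cong V$. By \eqref{eqn-schur}, it takes $s_\lambda$ to $[\lambda]$.
\end{proof}

\begin{cor}
The form on $\Lambda_n$ is unimodular. If $\{m_\mu\}$ is the basis dual to $\{h_\mu\}$, then $\epsilon_\lambda s_\lambda=\sum_\mu K_{\lambda\mu}m_\mu$.
\end{cor}
\begin{proof}
The Gram matrix of the $s_\lambda$ is diagonal with entries $\pm1$, and $(s_\lambda,h_\mu)=\epsilon_\lambda K_{\lambda\mu}$.
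\end{proof}

\begin{example}
In degree $3$,
\[
h_3=s_3,\qquad h_2h_1=s_3+s_{21},\qquad h_1h_2=s_3-s_{21},\qquad h_1^3=s_3+s_{111}.
\]
The radical in this degree is therefore spanned by $h_1h_2+h_2h_1-2h_3$.
\end{example}

\subsection{The coproduct and the defining relations}\label{subsec-relations}

We will use the following standard facts (see \cite[Chapters 1 and 2]{AM}). An $\N$-graded super bialgebra whose degree $0$ part is $\Bbbk$ has a unique antipode $S$. For homogeneous $x,y$, with $\Delta(x)=\sum x_{(1)}\otimes x_{(2)}$ a sum of homogeneous tensors,
\begin{equation}\label{eqn-anti}
S(xy)=(-1)^{\deg x\deg y}S(y)S(x),\qquad
\Delta S(x)=\sum(-1)^{\deg x_{(1)}\deg x_{(2)}}S(x_{(2)})\otimes S(x_{(1)}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-structure}(2)]
As in \cite{EK}, this comes from adjointness. Put $(x\otimes y,x'\otimes y')=(x,x')(y,y')$. Expanding the product gives
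\[
\Delta(h_\alpha)=\sum_{\gamma+\delta=\alpha}(-1)^{\sum_{j>j'}\gamma_j\delta_{j'}}\,h_\gamma\otimes h_\delta.
\]
Cut a matrix $A$ contributing to $(h_\beta h_{\beta'},h_\alpha)$ into an upper part with row sums $\beta$ and a lower part with row sums $\beta'$. If the parts have column sums $\gamma$ and $\delta$, then $\sign(A)$ is the product of their signs and $(-1)^{\sum_{j>j'}\gamma_j\delta_{j'}}$. Thus
\[
(xy,z)=(x\otimes y,\Delta z)\qquad\text{for all }x,y,z\in\Lambda'.
\]
It follows that $xy\in\I$ whenever $x$ or $y$ is in $\I$. If $z\in\I$, then the image of $\Delta z$ in $\Lambda\otimes\Lambda$ is orthogonal to everything. It is zero, because the $s_\lambda\otimes s_\mu$ are an orthogonal basis with norms $\pm1$. Since $(1,1)=1$, the radical is zero in degree $0$. So $\Lambda$ is a graded quotient bialgebra with $\Lambda_0=\Bbbk$, and it has an antipode.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-structure}(3)]
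Let $n=a+b$. There is one tableau of content $(a,b)$ for each $j$ with $0\leq j\leq\min(a,b)$. It has shape $(n-j,j)$ and row word $2^j1^a2^{b-j}$, so its sign is $(-1)^{ja}$. Since $\sign(T_{(n-j,j)})=(-1)^{j(n-j)}$, part (1) gives, for all $a,b\geq0$,
\begin{equation}\label{eqn-two-row}
h_ah_b=\sum_{j=0}^{\min(a,b)}(-1)^{j(b+1)}s_{(n-j,j)}.
\end{equation}
If $n$ is even, this is symmetric in $a$ and $b$, which is \eqref{eqn-even}. If $n$ is odd, it shows that each side of \eqref{eqn-odd} has the form
\[
\sum_j(-1)^{ja}\bigl(1+(-1)^{a+j}\bigr)s_{(n-j,j)},
\]
with $0\leq j\leq\min(a,b)$ on the left and $0\leq j\leq\min(a+1,b-1)$ on the right. Only the terms with $j\equiv a\pmod 2$ survive. Such a $j$ equals neither $a+1$ nor $b$, so the two sums agree.

Let $\J\subseteq\I$ be the ideal of $\Lambda'$ generated by these relations, and work modulo $\J$. For $0\leq b<a$, the product $h_bh_a$ is a combination of products $h_ih_{a+b-i}$ with $i\geq a$. This is clear if $b=0$ or if $a+b$ is even. Otherwise it follows by induction on $b$, since \eqref{eqn-odd} reads
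\[
h_bh_a=\pm h_ah_b\pm h_{a+1}h_{b-1}\pm h_{b-1}h_{a+1}.
\]
So if a composition $\alpha$ with positive parts is not a partition, then $h_\alpha$ is a combination of lexicographically greater monomials of the same degree. Hence the $h_\lambda$ span $\Lambda'/\J$. They are linearly independent in $\Lambda'/\I$ by part (1), so $\J=\I$.
\end{proof}

\subsection{The antipode and the odd elementary functions}\label{subsec-antipode}

\begin{proof}[Proof of Theorem \ref{thm-structure}(4)]
The antipode satisfies $S(1)=1$ and $\sum_kS(h_k)h_{n-k}=0$ for $n\geq1$. Comparing with \eqref{eqn-e}, we get $S(h_n)=(-1)^{\binom{n+1}{2}}e_n$. Since
\[
\binom{a+b+1}{2}=\binom{a+1}{2}+\binom{b+1}{2}+ab,
\]
the two identities \eqref{eqn-anti} give \eqref{eqn-S} and $\Delta(e_n)=\sum_{a+b=n}e_a\otimes e_b$.

Reversing all products in \eqref{eqn-even} or \eqref{eqn-odd} changes the relation only by an overall sign. So applying $S$ and using \eqref{eqn-S} shows that the $e_n$ satisfy both relations. By part (3), $h_n\mapsto e_n$ defines an algebra endomorphism, and we have just seen that it respects the coproduct. It is onto, because \eqref{eqn-e} expresses $h_n$ recursively in the $e_k$. Each $\Lambda_n$ is free of finite rank, so it is bijective.
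\end{proof}

If $2\neq0$ in $\Bbbk$, then $\Lambda$ is neither supercommutative nor supercocommutative, as one sees from $h_1^2$ and from the term $h_1\otimes h_1$ of $\Delta(h_2)$. The antipode is then not an involution, since $S^2(h_2)=h_2-2h_1^2$.

\section{The RSK correspondence and its signs}\label{sec-rsk}

\subsection{Row insertion}\label{subsec-insertion}

To insert a letter $x$ into a row of a tableau, put it in place of the leftmost entry greater than $x$. That entry is \textit{bumped}, and is inserted into the next row in the same way. If no entry is greater than $x$, then $x$ goes into a new box at the end of the row, and the process stops. Insertion into a tableau begins with the first row.

Given an $\N$-matrix $A$, list the pairs $(i,j)$ in lexicographic order, each repeated $A_{ij}$ times, as $(u_1,v_1),\ldots,(u_n,v_n)$. Insert $v_1,\ldots,v_n$ in turn into the empty tableau, and let $P$ be the result. Let $B_k$ be the box created at step $k$, and let $Q$ have the entry $u_k$ in $B_k$. We need two classical facts, neither of which involves signs.
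\begin{itemize}
\item The map $A\mapsto(P,Q)$ is a bijection from $\N$-matrices with given margins to pairs of tableaux of equal shape with contents $\col(A)$ and $\row(A)$ respectively (\cite{Knuth}, \cite[Section 4.1]{Fulton}).
\item If $v_k\leq v_{k+1}$, then $B_{k+1}$ lies strictly to the right of $B_k$ and weakly above it (the row bumping lemma, \cite[Section 1.1]{Fulton}).
\end{itemize}
Some authors interchange the names $P$ and $Q$, which has no effect on \eqref{eqn-sign}.

\subsection{Proof of the sign rule}

\begin{proof}[Proof of Theorem \ref{thm-rsk}]
Think of the index $k$ as a token which carries the letter $v_k$ through the algorithm. Let $\widetilde P$ be the filling of $\lambda$ that shows the final positions of the tokens, and let $\widetilde Q$ be the filling with $k$ in $B_k$. Their row words are permutations $\sigma$ and $\tau$, and the row words of $P$ and $Q$ are $v\circ\sigma$ and $u\circ\tau$.

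\medskip
\noindent\textit{Each bump is a transposition.} Start from $\widetilde Q$ and run the algorithm inside this diagram, so that token $k$ waits in $B_k$ until step $k$. If $B_k$ is in row $r$, then step $k$ makes one bump in each of the rows $1,\ldots,r-1$. For these rows in turn, exchange the token in $B_k$ with the token that is due to be bumped. Each exchange puts the traveling token in its place and leaves the next traveling token in $B_k$, which is where the last one belongs. Thus $\widetilde Q$ is turned into $\widetilde P$ by $r-1$ transpositions for each box in row $r$, or $d(\lambda)$ transpositions in all. Hence
\begin{equation}\label{eqn-swap}
\sign(\sigma)=\epsilon_\lambda\sign(\tau).
\end{equation}
When $A$ is a permutation matrix, this is already \eqref{eqn-sign}, since $u$ is the identity and $\sign$ is multiplicative.

\medskip
\noindent\textit{Equal letters keep their order.} Suppose that a word $w$ is rearranged into $w\circ\pi$ without changing the relative order of equal letters. Each inversion of $\pi$ reverses a pair of distinct letters, and so creates or destroys one inversion of the word. Therefore $\sign(w\circ\pi)=\sign(w)\sign(\pi)$.

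This applies to $v\circ\sigma$. A letter enters a row to the right of all its copies there, and only the leftmost copy of a letter can be bumped. So the copies of a given letter pass through each row first in, first out. The earlier of two copies thus ends in a lower row, or further left in the same row.

It applies to $u\circ\tau$ as well. If $u_k=u_{k+1}$, then $v_k\leq v_{k+1}$, and the row bumping lemma says that $B_k$ is read before $B_{k+1}$.

The word $u$ has no inversions, and the inversions of $v$ are the pairs counted in the definition of $\sign(A)$. We conclude that
\[
\sign(P)=\sign(A)\sign(\sigma),\qquad\sign(Q)=\sign(\tau),
\]
and \eqref{eqn-sign} follows from \eqref{eqn-swap}. Summing \eqref{eqn-sign} over $A$ gives \eqref{eqn-gram}, since the two factors $\sign(T_\lambda)$ in $K_{\lambda\beta}K_{\lambda\alpha}$ cancel.
\end{proof}

\begin{example}
Take
\[
A=\begin{pmatrix}0&0&2\\0&1&0\\1&1&0\end{pmatrix},\qquad
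\binom{u}{v}=\binom{1\,1\,2\,3\,3}{3\,3\,2\,1\,2},\qquad
P=\young(12,23,3),\qquad Q=\young(11,23,3).
\]
Step $3$ makes one bump, step $4$ makes two, and step $5$ makes one. The corresponding $d(2,2,1)=4$ exchanges of tokens are
\[
\widetilde Q=\young(12,35,4)\to\young(32,15,4)\to\young(42,15,3)\to\young(42,35,1)\to\young(45,32,1)=\widetilde P.
\]
Here $\sign(A)=-1$, $\epsilon_\lambda=1$, $\sign(P)=1$ and $\sign(Q)=-1$.
\end{example}

\end{document}
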